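\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vv}[1]{{\mathbf{#1}}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Khintchine's theorem on manifolds: a short proof]{A short proof of the convergence case of Khintchine's theorem on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11J83, 11J13, 11K60, 11H06}
\keywords{Khintchine's theorem, nondegenerate manifolds, geometry of numbers}

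\begin{abstract}
We give a short, self-contained proof of the theorem of Beresnevich and Yang that the convergence case of Khintchine's theorem holds on every nondegenerate submanifold of $\R^n$. Earlier proofs combine the quantitative non-divergence estimate of Bernik, Kleinbock and Margulis with lattice duality or with Fourier analysis. Ours quotes no non-divergence estimate and needs neither duality nor Fourier analysis. The main point is to hold the tangent plane fixed on small pieces of the manifold. After that, Taylor's formula and two elementary facts about covolumes are enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Khintchine's theorem on manifolds}

Let $\psi:(0,\infty)\to(0,1)$. A point $\vv y\in\R^n$ is called \emph{$\psi$-approximable} if
$$
\|q\vv y-\vv p\|_\infty<\psi(q)
$$
for infinitely many $(q,\vv p)\in\N\times\Z^n$. Whether a typical point has this property is decided by the series
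\begin{equation}\label{sum}
\sum_{q=1}^\infty\psi(q)^n .
\end{equation}

\noindent\textbf{Khintchine's theorem} \cite{Kh}\textbf{:} \emph{Let $\psi$ be monotonic. The $\psi$-approximable points form a null subset of $\R^n$ if \eqref{sum} converges, and a subset of full measure otherwise.}

\medskip

This says nothing about the points of a submanifold of dimension $d<n$, and to say something one has to exclude examples such as rational hyperplanes. Let $\vv U\subset\R^d$ be open. Following \cite{KM}, a map $\vv f:\vv U\to\R^n$ is \emph{$l$-nondegenerate at} $\vv x_0$ if it is $C^l$ near $\vv x_0$ and $\R^n$ is spanned by its partial derivatives of orders $1,\dots,l$ at $\vv x_0$. A submanifold is \emph{nondegenerate} if it is locally parametrised by immersions that have this property at almost every point, with $l$ allowed to depend on the point.

\begin{problem}[Kleinbock and Margulis {\cite[\S6.3]{KM}}]\label{prob}
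Does Khintchine's theorem remain true on every nondegenerate submanifold of $\R^n$?
\end{problem}

The functions $\psi(q)=q^{-\tau}$ were dealt with in \cite{KM}. For general $\psi$, the \textbf{divergence case} was proved for planar curves in \cite{BDV}, for analytic manifolds in \cite{B12}, and in full in \cite{BD}. The \textbf{convergence case} was proved for planar curves in \cite{VV}, and under conditions on curvature and dimension in \cite{BVVZ,Si}, among other works. Beresnevich and Yang then settled it completely. The purpose of this paper is to give a simpler proof of their result.

\begin{theorem}[Beresnevich and Yang {\cite[Theorem~1.2]{BY}}]\label{T1}
Let $\cM$ be a nondegenerate submanifold of $\R^n$, $n\ge2$. If $\psi$ is monotonic and \eqref{sum} converges, then almost no point of $\cM$ is $\psi$-approximable.
\end{theorem}

The proof in \cite{BY} divides $\cM$ into a generic part, near which rational points can be counted, and a special part. Mahler's duality theorem shows that on the special part some integer linear form in $1,f_1,\dots,f_n$ is small together with its gradient. The measure of such points is then bounded by a theorem of Bernik, Kleinbock and Margulis \cite[Theorem~1.4]{BKM}. That theorem rests in turn on the inductive non-divergence argument of \cite{KM} and on a study of the skew gradients $F_1\nabla F_2-F_2\nabla F_1$ of pairs of such forms.

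Schindler, Srivastava and Technau \cite{SST} gave a second proof, for sufficiently smooth manifolds, in which Fourier analysis replaces the geometry of numbers. Inhomogeneous, weighted and multiplicative versions have been obtained in \cite{BD,BDY,CSTY}. All these works depend on \cite{BKM}. The proof below uses no result of \cite{BKM} or \cite{KM}, and it requires no smoothness beyond nondegeneracy.

\subsection{Points of a manifold near rational points}

Write $\cL_d$ for Lebesgue measure on $\R^d$ and $\|\cdot\|$ for the Euclidean norm. Given $\vv f:\vv U\to\R^n$, $Q\ge1$ and $\ve>0$, let $E(Q,\ve)$ be the set of $\vv x\in\vv U$ for which the system
\begin{equation}\label{system}
\|q\vv f(\vv x)-\vv p\|<\ve,\qquad Q\le q<2Q
\end{equation}
has a solution $(q,\vv p)\in\Z^{n+1}$. We shall show that, up to a negative power of $Q$, this set is no larger than a volume computation predicts.

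\begin{theorem}\label{T2}
Let $1\le d<n$, let $\vv U\subset\R^d$ be open, and let $\vv f:\vv U\to\R^n$ be an immersion that is $l$-nondegenerate at $\vv x_0$. Then there are a cube $B_0\subset\vv U$ centred at $\vv x_0$ and constants $c,K,Q_0>0$ such that
$$
\cL_d\big(E(Q,\ve)\cap B_0\big)\le K\big(Q\ve^n+Q^{-c}\big)\qquad\text{for all }Q\ge Q_0,\ \ve>0.
$$
\end{theorem}

From \cite{BY} we keep the division into generic and special parts, and the idea of counting lattice points in boxes elongated along the tangent plane. The simplification comes from two changes.

First, we cut $B_0$ into cubes whose side is a small negative power of $Q$, and use a single tangent plane on each cube. The lattice attached to $\vv x$ then involves $\vv f(\vv x)$ but not $\vv f'(\vv x)$, and the covolume of each of its sublattices is the norm of an affine function of $\vv f(\vv x)$. Thus skew gradients never arise.

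Second, we define the special part through a weighted minimum of these covolumes, the weights being powers of $Q$. At a generic point the definition gives the required count directly, with no duality. At a special point the minimising sublattice beats all others of its rank by a power of $Q$. As a result, the special part can be measured by one covering argument, with no induction on the rank.

Our treatment of the special part is a crude form of quantitative non-divergence, and its ingredients have earlier sources. The use of sublevel estimates for covolumes on maximal balls is taken from \cite{KM}. Weights with an exponent quadratic in the rank were combined with Lemma~\ref{submod} by Eskin, Margulis and Mozes \cite[\S5]{EMM}. The uniqueness of the minimiser is the principle behind the Harder--Narasimhan filtration of a lattice, due to Stuhler \cite{St} and Grayson \cite{Gr}. De Saxc\'e \cite{dS} used that filtration to reprove the estimate of \cite{KM}, and his is the closest earlier work to \S\ref{special}.

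The exponent $c$ that we obtain is poor. This is irrelevant to Theorem~\ref{T1}, but we do not recover the explicit exponents in the counting and Hausdorff measure results of \cite{BY,SST,BD}.

\subsection{Proof of Theorem~\ref{T1} assuming Theorem~\ref{T2}}

If $\dim\cM=n$, the claim is part of Khintchine's theorem. Otherwise let $\vv f:\vv U\to\R^n$ be a local parametrisation of $\cM$. Almost all of $\vv U$ is covered by countably many cubes $B_0$ given by Theorem~\ref{T2}, so it is enough to consider one of them.

Since \eqref{sum} converges, $\psi$ is non-increasing. Hence, if $\vv f(\vv x)$ is $\psi$-approximable, then $\vv x$ lies in $E_t:=E\big(2^t,\sqrt n\,\psi(2^t)\big)$ for infinitely many $t\in\N$. For large $t$, Theorem~\ref{T2} gives
$$
\cL_d(E_t\cap B_0)\le K\big(n^{n/2}\,2^t\psi(2^t)^n+2^{-ct}\big).
$$
The right-hand side is summable by Cauchy's condensation test, and the Borel--Cantelli lemma finishes the proof.\qed

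\section{Preliminaries}

\subsection{Notation}

Cubes are closed and have edges parallel to the axes. We write $X\ll Y$, or $Y\gg X$, if $X\le CY$ for a constant $C>0$. Unless stated otherwise, $C$ depends only on $n$, $d$, $l$, $\vv f$ and $\vv x_0$.

A subspace $W\subset\R^{n+1}$ is \emph{rational} if it is spanned by integer vectors. If $\vv w_1,\dots,\vv w_k$ is a basis of the group $W\cap\Z^{n+1}$ and $g\in\GL_{n+1}(\R)$, put
$$
\cov(g,W):=\|g\vv w_1\wedge\dots\wedge g\vv w_k\|,\qquad \cov(g,\{\vv0\}):=1 .
$$
This is the covolume of the lattice $g(W\cap\Z^{n+1})$ in $gW$. For fixed $g$ it takes only finitely many values below any given bound, because $\vv w_1\wedge\dots\wedge\vv w_k$ has integer coordinates.

\subsection{Two facts from the geometry of numbers}

Both lemmas are standard; for the first, see \cite[Lemma~5.6]{EMM}. In both, $g\in\GL_{n+1}(\R)$ is arbitrary.

\begin{lemma}\label{submod}
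For all rational subspaces $V$ and $W$,
$$
\cov(g,V\cap W)\cov(g,V+W)\le\cov(g,V)\cov(g,W).
$$
\end{lemma}

\begin{proof}
Extend a basis of $V\cap W\cap\Z^{n+1}$ to bases of $V\cap\Z^{n+1}$ and of $W\cap\Z^{n+1}$. Let $u$, $u\wedge v$ and $u\wedge w$ be the wedge products of the images of these three bases under $g$. The union of the bases is a basis of $V+W$ made of integer vectors, so $\cov(g,V+W)\le\|u\wedge v\wedge w\|$. None of these products changes if we project the factors of $v$ and $w$ onto the orthogonal complement of $g(V\cap W)$. After doing so,
\[
\|u\|\,\|u\wedge v\wedge w\|\le\|u\|^2\|v\|\,\|w\|=\|u\wedge v\|\,\|u\wedge w\|.\qedhere
\]
\end{proof}

\begin{lemma}\label{count}
Let $S\subset\Z^{n+1}$ span the subspace $W$, and suppose that $\|g\vv v\|\le R$ for all $\vv v\in S$. Then $\#S\le C/\cov(g,W)$, where $C$ depends only on $n$ and $R$.
\end{lemma}

\begin{proof}
We may assume that $k=\dim W\ge1$. The parallelepiped spanned by $k$ independent vectors of $gS$ contains a fundamental domain of the lattice $g(W\cap\Z^{n+1})$. The translates of this domain by the points of $gS$ are disjoint, have $k$-dimensional volume $\cov(g,W)$, and lie in a ball of radius $(k+1)R$ in $gW$.
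\end{proof}

\subsection{A sublevel set estimate}

Nondegeneracy enters through the next lemma. Part (ii) is a version of \cite[Proposition~3.4]{KM} with an unspecified exponent. In this form it follows quickly from comparison with Taylor polynomials, a device also used in \cite[\S7]{KLW}.

\begin{lemma}\label{good}
Let $\vv f$ be $l$-nondegenerate at $\vv x_0$. There are $\alpha>0$ and a cube $B_0$ centred at $\vv x_0$ such that the following hold for every cube $J\subset B_0$.
\begin{itemize}
\item[(i)] If $F=a_0+\vv a\cdot\vv f$ with $(a_0,\vv a)\in\R^{n+1}$, and $J$ has side $\rho$, then
$$
\sup_J|F|\gg\|(a_0,\vv a)\|\,\rho^l .
$$
\item[(ii)] If $\phi=\|G\circ\vv f\|$, where $G$ is an affine map from $\R^n$ to a Euclidean space, then for $0<\delta\le1$
$$
\cL_d\big(\{\vv x\in J:\phi(\vv x)<\delta\sup\nolimits_J\phi\}\big)\ll\delta^\alpha\cL_d(J).
$$
\end{itemize}
\end{lemma}

\begin{proof}
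First let $P$ be a polynomial of degree at most $l$ with $\sup_J|P|=1$. We rescale $J$ to the unit cube and use the equivalence of norms on the space of such polynomials. This gives $\|\nabla P\|\ll1/\rho$ on $J$. Hence there is an integer $N=N(d,l)\ge2$ such that, when $J$ is cut into $N^d$ equal cubes, called its \emph{children}, we have $|P|\ge\frac12$ throughout one child. Equivalence of norms also gives $\eta=\eta(d,l)\in(0,\frac16]$ such that $|P|\ge3\eta$ somewhere on each child.

Now let $F=a_0+\vv a\cdot\vv f$, normalised so that $\|(a_0,\vv a)\|=1$. By nondegeneracy, the derivatives of $F$ of orders $0,\dots,l$ do not all vanish at $\vv x_0$. By compactness of the unit sphere, the largest of their absolute values is $\gg1$ on a neighbourhood of $\vv x_0$ that does not depend on $F$. Take $B_0$ of side at most $1$ inside this neighbourhood, and let $P$ be the Taylor polynomial of $F$ of degree $l$ at the centre of $J$. After rescaling, $P$ has a coefficient of size $\gg\rho^l$, so $\sup_J|P|\gg\rho^l$. By Taylor's formula, $\rho^{-l}\sup_J|F-P|$ is at most a constant times the oscillation on $B_0$ of the derivatives of $\vv f$ of order $l$. Therefore, once $B_0$ is small enough,
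$$
\sup_J|F-P|\le\eta\sup_J|P|
$$
for all $F$ and all $J\subset B_0$. This proves (i). It also shows that the inequalities
$$
|F(\vv x)|\ge2\eta\sup_J|P|\ge\eta\sup_J|F|
$$
hold throughout one child of $J$, and somewhere on each child.

For $j\ge0$ let $Z_j(J)=\{\vv x\in J:|F(\vv x)|<\eta^j\sup_J|F|\}$. By the above, for $j\ge1$ the set $Z_j(J)$ misses one child and meets every other child $J'$ inside $Z_{j-1}(J')$. Induction on $j$ gives
$$
\cL_d\big(Z_j(J)\big)\le(1-N^{-d})^j\cL_d(J).
$$
Define $\alpha$ by $\eta^\alpha=1-N^{-d}$. Choosing $j$ with $\eta^{j+1}<\delta\le\eta^j$, we obtain (ii) for real-valued $G$. For general $G$, pick a unit vector $\vv e$ such that $F=\vv e\cdot(G\circ\vv f)$ satisfies $\sup_J|F|=\sup_J\phi$, and note that $|F|\le\phi$.
\end{proof}

\section{Generic and special points}

\subsection{Reformulation in terms of lattices}\label{setup}

Let $\vv f$ be as in Theorem~\ref{T2}. Since $d<n$, we have $l\ge2$. Take $B_0$ and $\alpha$ from Lemma~\ref{good}. As $\vv f$ is an immersion, we may shrink $B_0$ so that $\vv f$ is $C^2$ on a neighbourhood of $B_0$ and
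\begin{equation}\label{imm}
\|\vv f(\vv x)-\vv f(\vv y)\|\gg\|\vv x-\vv y\|\qquad(\vv x,\vv y\in B_0).
\end{equation}
From now on $Q$ is large in terms of $\vv f$, $l$ and $B_0$. We may assume that
\begin{equation}\label{range}
Q^{-\gamma/2}\le Q\ve^n\le1,\qquad\text{where }\gamma:=\frac1{n(l+2)} .
\end{equation}
Indeed, Theorem~\ref{T2} is trivial for larger $\ve$. For smaller $\ve$ it follows from the case $Q\ve^n=Q^{-\gamma/2}$, provided that $c\le\gamma/2$, because $E(Q,\ve)$ grows with $\ve$.

Cut $B_0$ into equal cubes of side $r$, where $\frac12Q^{-\gamma}\le r\le Q^{-\gamma}$. By \eqref{range},
\begin{equation}\label{epsr}
\ve\le Q^{-1/n}\ll r^{l+2},\qquad\text{and in particular}\quad\ve\le r^2 .
\end{equation}
Fix one of these cubes, $I$. All estimates below are uniform in $I$. Let $\vv x_I$ be its centre and let $T=\vv f'(\vv x_I)\R^d$ be the tangent space there. Let $A$ be the linear map of $\R^n$ that multiplies vectors in $T$ by $r/\ve$ and vectors in $T^\perp$ by $1/\ve$. For $\vv x\in I$,
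$$
\|A\vv f'(\vv x)\|\le\|A\vv f'(\vv x_I)\|+\ve^{-1}\|\vv f'(\vv x)-\vv f'(\vv x_I)\|\ll r/\ve,
$$
and therefore
\begin{equation}\label{lip}
\big\|A\big(\vv f(\vv x)-\vv f(\vv y)\big)\big\|\ll\frac r\ve\,\|\vv x-\vv y\|\qquad(\vv x,\vv y\in I).
\end{equation}
For $\vv x\in I$ define $g_{\vv x}\in\GL_{n+1}(\R)$ by
$$
g_{\vv x}(q,\vv p):=\big(q/Q,\;A(\vv p-q\vv f(\vv x))\big).
$$
Every solution of \eqref{system} satisfies $\|g_{\vv x}(q,\vv p)\|\le3$. The determinant of $g_{\vv x}$ does not depend on $\vv x$, and by \eqref{range} it is small:
\begin{equation}\label{det}
D:=\det g_{\vv x}=\frac{r^d}{Q\ve^n}\le Q^{-\gamma/2}.
\end{equation}

\subsection{The generic and special parts of a cube}

Put
$$
M:=D^{-1/(n+1)^2},\qquad\omega(k):=(n+1)^2-(n+1-k)^2 .
$$
By \eqref{det}, we have $M\ge Q^\kappa$, where $\kappa:=\gamma/(2(n+1)^2)$. For $\vv x\in I$ and a rational subspace $W\subset\R^{n+1}$ let
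$$
\phi_W(\vv x):=M^{\omega(\dim W)}\cov(g_{\vv x},W),\qquad\mu(\vv x):=\min_W\phi_W(\vv x).
$$
The weights are chosen so that $\phi_W=1$ for $W=\{\vv0\}$ and for $W=\R^{n+1}$. The \textbf{special part} of $I$ is
$$
\fM:=\{\vv x\in I:\mu(\vv x)<1\},
$$
and the \textbf{generic part} is $I\setminus\fM$. Since $\omega(k)\le(n+1)^2$,
\begin{equation}\label{generic}
\cov(g_{\vv y},W)\ge D\qquad\text{for all }\vv y\in I\setminus\fM\text{ and all rational }W.
\end{equation}
To handle the special part we need two lemmas about the functions $\phi_W$.

\begin{lemma}\label{phi}
Let $W$ be a rational subspace of dimension $k$, where $1\le k\le n$. Then $\phi_W$ is the norm of an affine function of $\vv f$, and
$$
\inf_I\phi_W\ge Q^{-1},\qquad\sup_I\phi_W\ge M .
$$
\end{lemma}

\begin{proof}
By Euclid's algorithm, $W\cap\Z^{n+1}$ has a basis $(q_1,\vv p_1),(0,\vv p_2),\dots,(0,\vv p_k)$. Write $\R^{n+1}=\R\vv e_0\oplus\R^n$. Then $\cov(g_{\vv x},W)$ is the norm of
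$$
\Big(\frac{q_1}Q\,\vv e_0+A\big(\vv p_1-q_1\vv f(\vv x)\big)\Big)\wedge A\vv p_2\wedge\dots\wedge A\vv p_k ,
$$
which is an affine function of $\vv f(\vv x)$. Expanding the bracket gives two orthogonal terms. The map $A$ is symmetric with eigenvalues at least $r/\ve\ge1$, and $\vv p_2,\dots,\vv p_k$ are independent integer vectors. Hence
\begin{equation}\label{lower}
\cov(g_{\vv x},W)\ge\max\Big\{\frac{|q_1|}Q,\;\frac r\ve\,\|G(\vv f(\vv x))\|\Big\},
\end{equation}
where $G(\vv z):=(\vv p_1-q_1\vv z)\wedge\vv p_2\wedge\dots\wedge\vv p_k$ is an affine map with integer coefficients.

If $q_1=0$, then $G$ is a non-zero constant, so $\|G\|\ge1$. If $q_1\ne0$, then $|q_1|\ge1$, and $G$ is not identically zero because $k-1<n$. In both cases \eqref{lower} gives $\phi_W\ge Q^{-1}$. In both cases we may also apply Lemma~\ref{good}(i) to a non-zero coordinate of $G$. Together with \eqref{lower} and \eqref{epsr}, this gives
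$$
\sup_{\vv x\in I}\cov(g_{\vv x},W)\gg\frac{r^{l+1}}\ve\gg\frac1r ,
$$
with constants independent of $W$. As $Q$ is large, the supremum is at least $1$. Since $\omega(k)\ge1$, it follows that $\sup_I\phi_W\ge M$.
\end{proof}

\begin{lemma}\label{gap}
Suppose that $\phi_W(\vv x)=\mu(\vv x)$. Then $\phi_V(\vv x)\ge M^2\mu(\vv x)$ for every rational subspace $V\ne W$ of the same dimension as $W$.
\end{lemma}

\begin{proof}
Let $k=\dim W$. The subspaces $V\cap W$ and $V+W$ have dimensions $k-j$ and $k+j$ for some $j\ge1$, and $\omega(k-j)+\omega(k+j)=2\omega(k)-2j^2$. By Lemma~\ref{submod},
$$
\mu(\vv x)^2\le\phi_{V\cap W}(\vv x)\,\phi_{V+W}(\vv x)\le M^{-2}\phi_V(\vv x)\,\phi_W(\vv x).
$$
Now divide by $\phi_W(\vv x)=\mu(\vv x)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

\subsection{Estimating the special part}\label{special}

\begin{proposition}\label{P1}
We have $\cL_d(\fM)\ll Q^{-\alpha\kappa}\cL_d(I)$.
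\end{proposition}

\begin{proof}
If $\vv x\in\fM$, then the minimum $\mu(\vv x)$ is attained in a dimension between $1$ and $n$, and $Q^{-1}\le\mu(\vv x)<1$ by Lemma~\ref{phi}. Since $M\ge Q^\kappa$, the set $\fM$ is the union of the sets
$$
X=\big\{\vv x\in I:\ s/M\le\mu(\vv x)<s\ \text{ and $\mu(\vv x)$ is attained in dimension $k$}\big\}
$$
with $1\le k\le n$ and $s=M^{-j}$ for an integer $0\le j<1/\kappa$. The number of these sets is $\ll1$. So we fix $k$ and $s$, and show that $\cL_d(X)\ll M^{-\alpha}\cL_d(I)$.

Consider the dyadic subcubes of $I$, obtained from $I$ by repeated halving. Call such a cube $J$ \emph{low} if $\sup_J\phi_W<sM$ for some rational $W$ of dimension $k$. By continuity, every point of $X$ lies in a low cube. Hence $X$ is covered by the maximal low cubes, and these have disjoint interiors. By Lemma~\ref{phi}, the cube $I$ itself is not low.

Let $J$ be a maximal low cube, let $W$ be a subspace that makes it low, and let $J'\subset I$ be the dyadic cube of twice the side that contains $J$. Since $J'$ is not low, $\sup_{J'}\phi_W\ge sM$. At any $\vv x\in X\cap J$ we have
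$$
\phi_W(\vv x)<sM\le M^2\mu(\vv x).
$$
By Lemma~\ref{gap}, the $k$-dimensional subspace that attains $\mu(\vv x)$ must be $W$ itself. Thus
$$
\phi_W(\vv x)=\mu(\vv x)<s\le M^{-1}\sup_{J'}\phi_W\qquad\text{for all }\vv x\in X\cap J .
$$
By Lemma~\ref{phi}, we can apply Lemma~\ref{good}(ii) to $\phi_W$ on $J'$. We obtain
$$
\cL_d(X\cap J)\ll M^{-\alpha}\cL_d(J')=2^dM^{-\alpha}\cL_d(J),
$$
and it remains to sum over $J$.
\end{proof}

\subsection{Estimating the generic part}

\begin{proposition}\label{P2}
We have $\cL_d\big(E(Q,\ve)\cap(I\setminus\fM)\big)\ll Q\ve^n\cL_d(I)$.
\end{proposition}

\begin{proof}
Let $\rho=\ve/(rQ)$. By \eqref{epsr} we have $\rho\le r$, so $I$ can be cut into equal cubes of side between $\rho/2$ and $\rho$. Let $J$ be one of them that contains a generic point $\vv y$. Let $S$ be the set of $(q,\vv p)\in\Z^{n+1}$ that solve \eqref{system} for some $\vv x\in J$. For such $(q,\vv p)$ and $\vv x$, inequality \eqref{lip} gives
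$$
\|g_{\vv y}(q,\vv p)\|\le\|g_{\vv x}(q,\vv p)\|+q\big\|A\big(\vv f(\vv x)-\vv f(\vv y)\big)\big\|\ll1+Q\,\frac r\ve\,\rho=2 .
$$
Hence $\#S\ll1/D$, by Lemma~\ref{count} and \eqref{generic}. By \eqref{imm}, the points $\vv x\in J$ at which a given $(q,\vv p)$ solves \eqref{system} form a set of diameter $\ll\ve/Q=r\rho$. Therefore, by \eqref{det},
$$
\cL_d\big(E(Q,\ve)\cap J\big)\ll\frac{(r\rho)^d}D=Q\ve^n\rho^d\ll Q\ve^n\cL_d(J).
$$
Summing over the cubes $J$ that meet $I\setminus\fM$ proves the proposition.
\end{proof}

Add the bounds of Propositions~\ref{P1} and~\ref{P2}, and sum over the cubes $I$ that make up $B_0$. In view of the reduction to \eqref{range}, this proves Theorem~\ref{T2} with $c=\min\{\alpha\kappa,\gamma/2\}$, and with it Theorem~\ref{T1}.\qed

\begin{remark}
The argument also gives the inhomogeneous convergence theorem of \cite{BD}, in which $\vv p$ is replaced in \eqref{system} by $\vv p+\boldsymbol\theta$ for a fixed $\boldsymbol\theta\in\R^n$. The special part is unchanged. In the proof of Proposition~\ref{P2} one finds that $\|g_{\vv y}(q,\vv p+\boldsymbol\theta)\|\ll1$ for $(q,\vv p)\in S$, and applies Lemma~\ref{count} to $S-\vv v$ for one element $\vv v\in S$.
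\end{remark}

\end{document}
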